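\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\der}{\partial}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
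\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}

\title{The Taylor tower of algebraic K-theory needs three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arone and Ching proved that the Taylor tower of Waldhausen's algebraic K-theory of spaces comes from a module over the Koszul dual of the little $3$-discs operad, and left open whether $3$ can be lowered. We prove that it cannot, even after inverting finitely many primes. The obstruction is global: after localizing at any finite set of primes, $3$ can be replaced by $1$. The proof combines a rigidity theorem for cyclic homology of $\E_2$-algebras with congruences of Kummer type.
\end{abstract}

\maketitle

Arone and Ching \cite{AC16} showed that the Taylor tower of a functor $F$ from based spaces to spectra is encoded by a coalgebra structure on its derivatives $\der_*F$. One source of such coalgebras is the category of right modules over $\K\E_L$, the Koszul dual of the little $L$-discs operad. Let us call the least $L$ for which the coalgebra $\der_*F$ comes from a $\K\E_L$-module the \emph{dimension} of $F$. The name is justified by \cite{AC}: a left Kan extension from pointed framed $L$-manifolds has dimension at most $L$, and for polynomial functors the converse holds.

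The main application in \cite{AC} is that the reduced algebraic K-theory functor $\tilde{A}$ has dimension at most $3$. The number $3$ enters because the power maps of the circle, which appear in topological cyclic homology, are thickened to embeddings of solid tori. That paper closes with the question of whether its bound is best possible, and offers the guess that the dimension is $1$. We answer the question.

\begin{theorem} \label{thm:main}
The derivatives of $\tilde{A}$ are not a $\K\E_2$-module. Thus $\tilde{A}$ has dimension exactly $3$.
\end{theorem}

In particular, no left Kan extension from pointed framed surfaces has the Taylor tower of $\tilde{A}$. This cannot be seen rationally, or at any one prime. For a subring $R \subseteq \Q$, let $\tilde{A}_R$ be the corresponding localization.

\begin{theorem} \label{thm:local}
Let $R$ be a subring of $\Q$.
\begin{enumerate}
\item If only finitely many primes are invertible in $R$, then $\tilde{A}_R$ has dimension $3$.
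\item If all but finitely many primes are invertible in $R$, then $\tilde{A}_R$ has dimension $1$. More generally, this holds if $R^\times \to (R/MR)^\times$ is onto for every $M \geq 1$.
\end{enumerate}
\end{theorem}

The difficulty in part (1) is that all possible $\K\E_2$-module structures must be excluded. In Section~\ref{sec:cyclic} we show that any one of them produces a version of cyclic homology for $\E_2$-algebras. Section~\ref{sec:rigid} contains the central result: rationally, the Leibniz rule in such a theory is deformed by the power series of the $\hat{A}$-genus, and the only freedom is a sequence of rational numbers $\tau_m$. In Section~\ref{sec:hopf} we test this rule on two deformations of an explicit Hopf algebra, and obtain congruences for the $\tau_m$. The congruences modulo primes force $\tau_m$ to be a unit for $m \geq 2$, and those modulo squares of primes are then impossible. Section~\ref{sec:proof} completes this argument and proves part (2).

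The closest earlier result on $A$ itself is that of B\"okstedt, Carlsson, Cohen, Goodwillie, Hsiang and Madsen \cite{BCCGHM}, which expresses the $p$-completion of $\tilde{A}(X)$, for simply connected $X$, in terms of the free loop space. It yields the $p$-complete analogue of part (2). Corollary~\ref{cor:Wh} shows that, for Taylor towers, this description holds at any finite set of primes and fails over every $\Z[1/M]$. The numbers $\tau_m$ were suggested by the tripod class with which Turchin and Willwacher \cite{TW} prove that $\E_1 \to \E_2$ is not formal. Corrections of the Hochschild--Kostant--Rosenberg map by the $\hat{A}$-genus go back to Kontsevich (see \cite{CV}), and Kummer congruences with the same Euler factors as ours occur in \cite{AHR}. We do not use the results of these three papers.

\section{Background}

Functors are reduced and defined on finite based complexes. All limits, colimits, coends and mapping spectra are derived.

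\subsection*{Comodules}
Let $\underline{\E}_2$ be the PROP of the stable non-unital little $2$-discs operad, so that $\underline{\E}_2(r,n)$ is a wedge indexed by the set $\mathrm{Sur}(r,n)$ of surjections. An \emph{$\E_2$-comodule} is a covariant functor on $\underline{\E}_2$. In \cite[\S2]{AC}, Koszul duality is shown to be an equivalence between bounded $\E_2$-comodules and bounded $\K\E_2$-modules. It takes free comodules to trivial modules, and a comodule $\N$ corresponds to the functor $\N \wedge_{\E_2} \Sigma^\infty X^{\wedge *}$. Applied to the truncations of a module, this gives the following.

\begin{proposition}[Arone--Ching] \label{prop:AC}
If $F$ has dimension at most $2$, there is a tower of $\E_2$-comodules $\dots \to \N_2 \to \N_1 \to \N_0 = *$ and an equivalence of towers
\[ \N_n \wedge_{\E_2} \Sigma^\infty X^{\wedge *} \simeq P_nF(X). \]
The fibre of $\N_n \to \N_{n-1}$ is the free comodule $(\der_nF \wedge \underline{\E}_2(n,-))_{h\Sigma_n}$.
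\end{proposition}

\subsection*{The derivatives of K-theory}
The groups $H_*\der_nF$, shifted by $n-1$ and twisted by the sign representation, form a right module over the Lie operad \cite{AC11}. We use this structure in its dual form. The filtered spectrum
\begin{equation} \label{eq:nat}
n \longmapsto \Nat(P_nF, H\Z \wedge X^{\wedge r})
\end{equation}
has layers $\Map(\der_nF, H\Z \wedge \mathrm{Sur}(r,n)_+)^{h\Sigma_n}$, and its $d^1$-differential is the Koszul differential, dual to the action of the bracket.

Let $\Cyc(n)$ be the free abelian group on the cyclic orderings of $n$ letters. Substitution of commutators for letters makes $\Cyc$ a right Lie-module. The sum $\nu_k$ of all cyclic orderings spans the invariants of $\Cyc(k)$, and these elements generate $\Cyc \otimes \Q$ by the Poincar\'e--Birkhoff--Witt theorem. An endomorphism of $\Cyc$, with coefficients in a torsion-free ring, is therefore determined by the scalars $u_k$ by which it acts on the $\nu_k$. We call these its \emph{eigenvalues}. The bracket kills $\nu_1$, so for $n \geq 2$ the determinant on $\Cyc(n)$ is a monomial in $u_2,\dots,u_n$.

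Put $\cL(X) = \Sigma^\infty \Hom(S^1_+,X)$ and $B(X) = \Sigma \cL(X)_{hS^1}$. Let $\Delta_r$ be the endomorphism of $\cL$ induced by the $r$th power map of $S^1$. Goodwillie \cite{Go} showed that $\der_n\tilde{A}$ is induced from an action of the cyclic group $C_n$ on a sphere of dimension $1-n$. By \cite{BHM,BCCGHM}, as recalled in \cite[\S4]{AC}, there is a pullback square of $p$-completed Taylor towers
\begin{equation} \label{eq:TC}
\begin{array}{ccc}
\tilde{A}_p & \xrightarrow{\ \ \alpha_p\ \ } & B_p \\
\downarrow & & \downarrow \\
\cL_p & \xrightarrow{1-\Delta_p} & \cL_p .
\end{array}
\end{equation}
The vertical maps are the completions of the trace $\tilde{A} \to \cL$ and the circle transfer $B \to \cL$.

\begin{lemma} \label{lem:der}
The homology of $\der_*\tilde{A}$ and that of $\der_*B$ can each be identified with the Lie-module $\Cyc$, in such a way that $\alpha_p$ has eigenvalues $1-p^{k-1}$ for every $p$. For $r$ prime to $p$, there is an endomorphism $\psi^r$ of $B_p$ with eigenvalues $r^k$.
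\end{lemma}
\begin{proof}
For $F = \cL$, the Yoneda lemma and \cite{Ar99} identify (\ref{eq:nat}) with the chains on $(S^1)^r$, filtered by the number of distinct coordinates. For $F = B$ we therefore get the chains on $(S^1)^r/S^1$. This space has one $(n-1)$-cell for each cyclically ordered partition of $r$ letters into $n$ blocks, and the filtration is by skeleta. The cellular differential merges adjacent blocks. It is Connes' differential, which is dual to substitution of commutators. So the homology of $\der_*B$ is $\Cyc$.

The spectrum $\der_n\cL$ is a wedge of free $S^1$-cells $S^1_+ \wedge S^{-n}$. The transfer identifies its homology in degree $1-n$ with $\Cyc(n)$, and projection to the orbits does the same in degree $-n$. The element $\nu_k$ is detected by the fundamental class of $(S^1)^k/S^1$ in the first case and of $(S^1)^k$ in the second. Hence $\Delta_r$ has eigenvalues $r^{k-1}$ and $r^k$ respectively.

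It follows that $1-\Delta_p$, and so also $\alpha_p$, is a $p$-adic equivalence on $\der_n$ for $n \geq 2$. By (\ref{eq:TC}), the trace $H_{1-n}\der_n\tilde{A} \to H_{1-n}\der_n\cL$ is then an isomorphism at each prime, and hence integrally. We use it as our identification. For $n = 1$ we choose any generator; the bracket kills it because $\Sigma_2$ acts trivially on $\Cyc(2)$. The eigenvalues of $\alpha_p$ can now be read from (\ref{eq:TC}).

Finally, $\Delta_r$ is equivariant if the action on its source is pulled back along the $r$th power map. For $r$ prime to $p$ this does not change the $p$-local homotopy orbits, so $\Delta_r$ induces $\psi^r$.
\end{proof}

\section{A cyclic homology theory for $\E_2$-algebras} \label{sec:cyclic}

From here to the end of Section~\ref{sec:hopf} we fix $R \subseteq \Q$, assume that $\tilde{A}_R$ has dimension at most $2$, and choose a tower $\N_n$ as in Proposition~\ref{prop:AC}. An \emph{algebra} is an augmented $\E_2$-algebra $\cA$ in $HR$-modules. Its cohomology $H^*\cA = \pi_{-*}\cA$ is a Gerstenhaber algebra, with bracket of degree $-1$. The tensor powers of its augmentation ideal $\bar{\cA}$ form an $\E_2$-comodule.

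\begin{definition}
For an $\E_2$-comodule $Q$ in $HR$-modules, set
\[ \Phi^i(Q) := \colim_n \pi_{-i}\Map_{\E_2}(\N_n,Q). \]
For an algebra $\cA$, set $\Phi^*(\cA) := \Phi^*(\bar{\cA}^{\otimes *})$.
\end{definition}

The filtration by $n$ gives a convergent spectral sequence
\begin{equation} \label{eq:ss}
E^1_n = \pi_{-*}\Map(\der_n\tilde{A},\bar{\cA}^{\otimes n})^{h\Sigma_n} \Longrightarrow \Phi^*(\cA).
\end{equation}
We need four formal properties.
\begin{itemize}
\item For a finite complex $X$, we have $\Phi^*(C^*(X;R)) \cong \colim_n H^*(P_n\tilde{A}(X);R)$, by adjunction.
\item If $H^*\cA$ lies in non-negative degrees, then (\ref{eq:ss}) commutes with rationalization. Indeed, homotopy fixed points for a finite group commute with filtered colimits that are uniformly bounded above.
\item The groups $\M(r) := \Phi^*(HR \wedge \underline{\E}_2(r,-))$ form a right module over the Gerstenhaber operad. By the Yoneda lemma, an element of $\M(r)$ gives a natural map $H^*Q(r) \to \Phi^*(Q)$. It therefore gives an operation $(H^*\bar{\cA})^{\otimes r} \to \Phi^*(\cA)$, and the module structure corresponds to substitution of products and brackets.
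\item Suppose that $\cA$ is lifted to an augmented $\E_2$-algebra over $R[\epsilon]/\epsilon^2$. The tensor powers of the lifted ideal form an extension of the comodule $\bar{\cA}^{\otimes *}$ by itself. The resulting \emph{Bockstein} acts on (\ref{eq:ss}). It acts on $(H^*\bar{\cA})^{\otimes r}$ as a derivation, and it commutes with the operations above, up to the usual sign.
\end{itemize}

\begin{lemma} \label{lem:connes}
If $\cA$ is rational, then $(E^1,d^1)$ is Connes' cyclic complex for $H^*\bar{\cA}$, with $E^1_n$ the part of tensor length $n$. If $\cA$ has a non-negative weight grading and $H^*\cA$ is a finitely generated free $R$-module, the same holds over $R$ in weight one.
\end{lemma}
\begin{proof}
The $n$th layer is the homotopy fixed point spectrum of $C_n$ acting on a twisted shift of $\bar{\cA}^{\otimes n}$. In weight one this action is induced. So in both cases the norm identifies $E^1_n$ with the coinvariants of $C_n$ on cohomology. In particular, $E^1_n$ is spanned by images of the top layer $H^{1-n}(\der_n\tilde{A};R)$ of the spectral sequence for $\M(n)$, and it is enough to calculate $d^1$ there.

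For degree reasons, $d^1$ takes this group to the part of the next layer that involves $H_0\underline{\E}_2(n,n-1)$. The functor $- \wedge_{\E_2} \Sigma^\infty X^{\wedge *}$ maps that part isomorphically to the corresponding layer of (\ref{eq:nat}), with coefficients in $R$. There $d^1$ is Connes' differential, by Lemma~\ref{lem:der}.
\end{proof}

\subsection*{Symmetric operations}
We work rationally for a moment. The free algebra on classes of degree one has cohomology $\Lambda\fg$, where $\fg$ is the free Lie algebra on those classes \cite{Co}. For a single class $x$, the augmentation ideal of $\Lambda\fg$ is just $\Q x$. Hence only the top layer contributes to the sign-isotypic part of $\M(k) \otimes \Q$, and it contributes one dimension. Let $s_k$ be a generator. It is an operation of degree $1-k$, and on classes of degree one it is symmetric:
\[ s_k : \Sym^k H^1\bar{\cA} \to \Phi^1(\cA). \]
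In Connes' complex, $s_k$ is represented by a nonzero multiple of antisymmetrization.

Suppose that $H^*\cA = \Lambda\fg$ with $\fg$ in degree one. Write $\xi \mapsto \dot{\xi}$ for the differential of the de Rham complex $\Omega^k = \Lambda\fg \otimes \Sym^k\dot{\fg}$. The standard calculation of cyclic homology for free graded commutative algebras \cite[\S5.4]{Lo} identifies $E^2_k$ with the space of exact $k$-forms. Up to normalization and the usual signs, $s_k(\xi_1,\dots,\xi_k)$ represents $\dot{\xi}_1 \cdots \dot{\xi}_k$. These forms span, so the spectral sequence collapses at $E^2$, and the values of the $s_k$ span $\Phi^*(\cA)$. We call the $k$-form attached to an element of filtration $k$ its \emph{symbol}.

\subsection*{The value on a torus}
We now bring in the multiplicative nature of K-theory. Let $T$ be a torus and put
\[ \ft := H^1(T;R), \qquad \Phi_T := \Phi^1(C^*(T;R)). \]
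Let $\mathcal{O}_T$ be the completion of $R[\pi_1T]$ at its augmentation ideal. We regard it as a ring of formal functions on $\ft_\Q$, sending $\gamma \in \pi_1T$ to $e^\gamma$. By the previous paragraph, the $s_k$ identify $\Phi_T \otimes \Q$ with $\bigoplus_{k \geq 1} \Sym^k\ft_\Q$. A linear functional on this space is therefore the same as a power series $g = \sum_{k \geq 1} g_k$ on $\ft_\Q$, by the rule
\[ s_k(x,\dots,x)/k! \longmapsto g_k(x). \]

\begin{proposition} \label{prop:torus}
The $s_k$ can be normalized so that, for every torus $T$, a series $g$ takes values in $R$ on $\Phi_T$ if and only if $e^g \in \mathcal{O}_T$. Moreover, $\gr_k\Phi_T \subseteq E^1_k = (\ft^{\otimes k})^{C_k}$ is the module $\Gamma^k\ft$ of all symmetric tensors.
\end{proposition}
\begin{proof}
Let $X$ be a reduced simplicial set with loop group $G$. Let $I$ be the augmentation ideal of the simplicial commutative ring $\Z[G^{\mathrm{ab}}]$, and put $W_n(X) = 1 + I/I^{n+1}$. This simplicial abelian group has a finite filtration with quotients $\Sym^kG^{\mathrm{ab}}$ for $1 \leq k \leq n$. It comes from a polynomial functor of degree $n$ on free groups, so its delooping $BW_n$ is $n$-excisive on connected spaces \cite{Ar25}.

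In the plus-construction model of $A(X)$ \cite{Wa85}, pass from matrices over the spherical group ring of $G$ to matrices over $\Z[G^{\mathrm{ab}}]/I^{n+1}$. Take determinants, and discard the factor $\pm 1$. This gives natural maps $\Omega^\infty\tilde{A} \to BW_n$, and hence compatible maps
\[ \det : \Omega^\infty P_n\tilde{A} \to BW_n. \]

Take $X$ to be a wedge of $n$ copies of $S^2$, and let $y_i \in \pi_1\Sigma^\infty_+G$ be the generators. Their product lies in $\pi_n\Sigma^\infty_+G = \pi_nGL_1(\Sigma^\infty_+G)$, and so gives a class in $\pi_{n+1}\tilde{A}(X)$. This class vanishes when any sphere is collapsed, so it lies in the $n$th cross-effect. Its determinant $y_1 \cdots y_n$ generates $\pi_n$ of the cross-effect $G_1^{\mathrm{ab}} \otimes \dots \otimes G_n^{\mathrm{ab}}$ of $W_n$.

The $n$th cross-effects of the source and target of $\det$ are multilinear. So, for a wedge of circles $\gamma_1,\dots,\gamma_n$, some element of $\pi_1D_n\tilde{A}$ has determinant $1 + (\gamma_1-1)\cdots(\gamma_n-1)$. Mapping the circles to $T$, we see that
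\begin{equation} \label{eq:onto}
\pi_1D_n\tilde{A}(T) \to \Sym^n(\pi_1T)
\end{equation}
is onto. By induction, so is $\pi_1P_n\tilde{A}(T) \to \pi_0W_n(T)$.

The spectrum $P_n\tilde{A}(T)$ is connected and of finite type, and the $n$th filtration stage of $\Phi_T$ is $\Hom(\pi_1P_n\tilde{A}(T),R)$. By the rational calculation, it has the same rank as the free abelian group $\pi_0W_n(T)$. It is therefore equal to $\Hom(\pi_0W_n(T),R)$. So $\Hom_R(\Phi_T,R)$ is the multiplicative group of elements of $\mathcal{O}_T$ with constant term $1$. Also, (\ref{eq:onto}) shows that $\gr_n\Phi_T$ is a direct summand of $E^1_n$. Rationally it consists of the symmetric tensors, so it is $\Gamma^n\ft$.

It remains to normalize. For $T = S^1$, naturality under the map of degree $2$ shows that $s_k(x,\dots,x)/k!$ is a multiple of the functional $f \mapsto (\log f)_k(x)$ on this multiplicative group. The multiple is nonzero, and we rescale $s_k$ to make it $1$. By naturality the same formula then holds for every torus.
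\end{proof}

\section{Rigidity of the Leibniz rule} \label{sec:rigid}

In this section all algebras are rational. Since $\E_2$ is rationally formal \cite{Ta}, for every Lie algebra $\fg$ the Gerstenhaber algebra $\Lambda\fg$ is the cohomology of an algebra. We may thus test identities among the $s_k$ in any Lie algebra, and compare terms by their symbols.

To control signs, adjoin two anticommuting scalars $\eta,\eta'$ of degree $-1$. The elements of degree one then still form an ordinary Lie algebra, on which the $s_k$ are symmetric. For such elements put
\[ u \wedge v := \eta uv, \qquad u \wedge' v := \eta' uv, \qquad \langle u,v,w \rangle := (u \wedge' v) \wedge w. \]
These are alternating expressions of degree one, on which brackets act as derivations. The de Rham differential of $u \wedge v$ is $\eta(u\dot{v} - v\dot{u})$.

Fix $x$ of degree one. Let $\sigma(\xi_1,\dots,\xi_i)$ be the column vector with entries
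\[ \sigma(\xi_1,\dots,\xi_i)_k := \frac{s_k(\xi_1,\dots,\xi_i,x,\dots,x)}{(k-i)!} \qquad (k \geq 1), \]
read as zero for $k < i$. Differentiating with respect to $x$ in the direction $w$, which we denote by $\partial_w$, appends $w$ to the arguments. Since $\eta\eta' = -\eta'\eta$, we have
\begin{equation} \label{eq:sign}
\sigma(u \wedge v, w \wedge' z) = -\sigma(w \wedge z, u \wedge' v).
\end{equation}
In an expression that is linear in each of $u,v,w,z$, the letters $a,b,c,d$ denote $\ad_x$ applied to $u,v,w,z$ respectively. On eigenvectors they are simply the eigenvalues. Cyclic sums permute $(u,v,w)$ and $(a,b,c)$ together.

Define homogeneous polynomials $n_{2i}$ of degree $2i$ by
\[ \sum_{i \geq 0} n_{2i}(a,b) = \frac{j(a)j(b)}{j(a+b)} = 1 - \frac{ab}{12} + \cdots, \qquad j(a) := \frac{\sinh(a/2)}{a/2}. \]
For a matrix $N(a,b)$ of polynomials, put
\begin{equation} \label{eq:G}
G(a,b;c) := \frac{(a+b)N(a+b,c) - aN(a,c) - bN(b,c)}{ab}.
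\end{equation}
The aim of this section is to prove the following.

\begin{theorem} \label{thm:rigid}
There are rational numbers $\tau_1,\tau_2,\dots$ with the following property. Let $\tau$ be the matrix with $(m+2,m)$ entry $\tau_m$ and all other entries zero, and let $N(a,b) = \sum_i n_{2i}(a,b)\tau^i$. Then, for all elements $x,u,v,w$ of degree one,
\begin{equation} \label{eq:leibniz}
\sum_{\cyc} \Big( N(a,b)\,\sigma(u \wedge v,w) + G(a,b;c)\,\sigma([u,v] \wedge w) \Big) = 0.
\end{equation}
\end{theorem}

We first show that (\ref{eq:leibniz}) holds for some matrix $N$, and then find an equation that determines $N$.

\subsection*{The form of the correction}
Put
\[ J(u,v,w) := \sum_{\cyc} \sigma(u \wedge v,w), \qquad \rho(u,v) := J(u,v,x). \]
These expressions are alternating. The symbol of $J_k$ vanishes, so $J_k$ has filtration less than $k$. Expanding the definitions gives
\begin{gather}
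\rho(u,v)_k = (k-1)\sigma(u \wedge v)_k + \sigma(x \wedge u,v)_k - \sigma(x \wedge v,u)_k, \label{eq:rho} \\
\sum_{\cyc} \partial_w\rho(u,v)_k = (k+1)J(u,v,w)_k. \label{eq:polar}
\end{gather}
By (\ref{eq:sign}), the expression $S(u,v,w,z) := J(u \wedge' v,w,z) + J(w \wedge' z,u,v)$ equals
\[ \sigma(\langle u,v,w \rangle,z) - \sigma(\langle u,v,z \rangle,w) + \sigma(\langle u,w,z \rangle,v) - \sigma(\langle v,w,z \rangle,u). \]
So $S$ is alternating in all four variables.

\begin{lemma} \label{lem:form}
There is a strictly lower triangular matrix $f(a,b)$ such that
\[ \rho(u,v) = f(a,b)\,\sigma(u \wedge v). \]
Its $(k,m)$ entry is symmetric, homogeneous of degree $k-m$, and divisible by $ab$.
\end{lemma}
\begin{proof}
Work in the free algebra on $x,u,v$. Its $\Phi^2$ is spanned by the elements $s_m(\ell_0\ell_1,\ell_2,\dots,\ell_m)$, where the $\ell_i$ are Lie words. The Lie words that are at most linear in each of $u$ and $v$ are spanned, over $\Q[a,b]$, by $x$, $u$, $v$ and $[u,v]$. Using (\ref{eq:rho}) inductively to eliminate $\sigma(x \wedge u,v) - \sigma(x \wedge v,u)$, we can write
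\begin{equation} \label{eq:general}
\rho(u,v)_k = \sum_{m<k} \Big( f_{km}\,\sigma(u \wedge v) + g_{km}\,\sigma(x \wedge [u,v]) + h_{km}\big(\sigma(x \wedge u,v) + \sigma(x \wedge v,u)\big) \Big)_m .
\end{equation}
The coefficients are homogeneous polynomials in $a,b$, with $f_{km}$ of degree $k-m$, and we take $h_{k1} = 0$. By averaging, we may assume that $f_{km}$ and $g_{km}$ are symmetric and $h_{km}$ is antisymmetric. After polarization in $x$, this is an identity in $\M(k+1) \otimes \Q$. It therefore holds in every algebra, and also for arguments that involve $\eta'$.

Fix $k$. Suppose that some $g_{km}$ or $h_{km}$ is nonzero, and take the largest such $m$. Abbreviate $f_{km},g_{km},h_{km}$ to $f,g,h$. We make three substitutions, each time working modulo filtration less than $m$.

First, $\rho(u,x) = 0$. The entries of $\sigma(x \wedge u)$ have nonzero symbols, so
\begin{equation} \label{eq:sub1}
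f_{kl}(a,0) = 0 \quad (l > m), \qquad f(a,0) = (m-1)h(a,0) - a\,g(a,0).
\end{equation}

Second, $\rho(x \wedge' u,v) + \rho(x \wedge' v,u) = S(x,u,v,x) = 0$. Substituting $x \wedge' u$ for $u$ turns the $m$th entries of
\[ \sigma(u \wedge v), \quad \sigma(x \wedge [u,v]), \quad \sigma(x \wedge u,v), \quad \sigma(x \wedge v,u) \]
into $1$, $b$, $0$ and $m-1$ times $\sigma(\langle x,u,v \rangle)_m$. For the last of these we use (\ref{eq:rho}). The terms $f_{kl}$ cancel when we add the expression with $u$ and $v$ exchanged. Hence $bg + (m-1)h$ is symmetric, that is,
\begin{equation} \label{eq:sub2}
2(m-1)h = (a-b)g.
\end{equation}
If $m = 1$ this is already a contradiction, so assume that $m \geq 2$. Put $\alpha := f - (m-1)h$. Then (\ref{eq:sub1}) and (\ref{eq:sub2}) give $\alpha(a,0) = -2(m-1)h(a,0)$.

Third, we use $S(u,v,w,z) + S(u,w,v,z) = 0$. Take the Lie algebra with basis $x,u,v,w,z$ in which the last four elements commute and have eigenvalues $0,b,c,0$. For any three commuting eigenvectors, (\ref{eq:polar}) and (\ref{eq:general}) give
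\begin{multline*}
(k+1)J(u,v,w)_k \equiv \sum_{\cyc} \sum_{l \geq m} f_{kl}(a,b)\,\sigma(u \wedge v,w)_l \\
+ \sum_{\cyc} h(a,b)\big( \sigma(w \wedge u,v) + \sigma(w \wedge v,u) + \sigma(x \wedge u,v,w) + \sigma(x \wedge v,u,w) \big)_m .
\end{multline*}
By (\ref{eq:sub1}), a term with $l > m$ contributes
\[ f_{kl}(b,c)\big(\sigma(\langle u,v,w \rangle,z) - \sigma(\langle v,w,z \rangle,u)\big)_l \]
to $(k+1)S(u,v,w,z)_k$. This cancels exactly against its contribution to $(k+1)S(u,w,v,z)_k$. The remaining part of $(k+1)J(u,v,w)_k$ has filtration $m$. Modulo multiples of the undotted variable $x$, its symbol is
\[ \frac{\eta\,\dot{x}^{m-2}}{(m-2)!} \sum_{\cyc} P(a;b,c)\,u\dot{v}\dot{w}, \qquad P(a;b,c) := \alpha(a,b) - \alpha(a,c) + 2h(b,c). \]
The coefficient of $\eta\eta'\,vw\dot{u}\dot{z}\,\dot{x}^{m-2}/(m-2)!$ is thus $P(c;b,0) - P(b;c,0)$, both for $S(u,v,w,z)$ and for $S(u,w,v,z)$. So this coefficient vanishes, which says that
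\[ (m-1)h(b,c) = (m-2)\big(h(b,0) - h(c,0)\big). \]
Setting $c = 0$ gives $h(b,0) = 0$. Hence $h = 0$, and $g = 0$ by (\ref{eq:sub2}), a contradiction.

So all $g_{km}$ and $h_{km}$ vanish. The first substitution now gives $f_{km}(a,0) = 0$ for all $m$.
\end{proof}

\subsection*{A functional equation}
Let $N$ be the lower triangular matrix with $N_{kk} = 1$ and $N_{km} = -f_{km}/(k+1)$ for $m<k$. By (\ref{eq:polar}) and Lemma~\ref{lem:form},
\[ \sum_{\cyc} \partial_w \big( N(a,b)\sigma(u \wedge v) \big) = 0. \]
Since $\partial_w(\ad_x^iu) = c^{-1}\big((a+c)^i - a^i\big)[w,u]$, this is precisely (\ref{eq:leibniz}) for this matrix $N$.

\begin{lemma} \label{lem:equation}
The matrix $N$ satisfies
\begin{multline} \label{eq:functional}
N(a+b,c)^{-1}\Big( G(a+b,c;d) + N(c,d)N(a,b)^{-1}G(a,c+d;b) \Big) \\
= N(a+c,b)^{-1}N(b,d)N(a,c)^{-1}G(a,c;b+d).
\end{multline}
\end{lemma}
\begin{proof}
Take the Lie algebra with basis $x,u,v,w,z,y$ in which the last five elements have eigenvalues $a,b,c,d,a+c$, and the only nonzero bracket among them is $[u,w] = y$. Put
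\[ X = \sigma(w \wedge z, u \wedge' v), \quad X' = \sigma(v \wedge z, u \wedge' w), \quad Y = \sigma(\langle y,v,z \rangle), \quad Z = \sigma(\langle u,v,w \rangle,z). \]
Work modulo the span of the entries of $\sigma(\langle u,v,z \rangle,w)$, $\sigma(\langle u,w,z \rangle,v)$ and $\sigma(\langle v,w,z \rangle,u)$. The symbols show that the entries of $Y$ remain linearly independent. Apply (\ref{eq:leibniz}) to the triples
\[ (u \wedge' v,w,z), \quad (w \wedge' z,u,v), \quad (u \wedge' w,v,z), \quad (v \wedge' z,u,w). \]
Using (\ref{eq:sign}), we obtain, in that order,
\begin{align*}
N(a+b,c)Z + N(c,d)X + G(a+b,c;d)Y &\equiv 0, \\
-N(a,b)X + G(a,c+d;b)Y &\equiv 0, \\
-N(a+c,b)Z + N(b,d)X' &\equiv 0, \\
-N(a,c)X' - G(a,c;b+d)Y &\equiv 0.
\end{align*}
The first two relations express $-Z$ as the left side of (\ref{eq:functional}) applied to $Y$. The last two express it as the right side applied to $Y$.
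\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:form}, $N_{m+1,m} = 0$ and $N_{m+2,m} = -\tau_m\,ab/12$ for some $\tau_m \in \Q$. Put $N^0 = \sum_i n_{2i}\tau^i$. We must show that $N = N^0$.

We first check that $N^0$ satisfies (\ref{eq:functional}). By homogeneity it is enough to treat the scalar series $j(a)j(b)/j(a+b)$. For this series put $\tilde{G}(a,c;b) = G(a,c;b)/\big(j(a)j(b)j(c)\big)$. After division by $j(a+b+c)j(d)$, equation (\ref{eq:functional}) becomes
\begin{equation} \label{eq:linear}
\tilde{G}(a+b,c;d) + \tilde{G}(a,c+d;b) = \tilde{G}(a,c;b+d).
\end{equation}
Let $s(a) = 2\sinh(a/2)$ and $r(a) = \frac{1}{2}\coth(a/2)$, so that $s(a+c) = s(a)s(c)(r(a)+r(c))$. With $t = a+b+c$ we find
\[ \tilde{G}(a,c;b) = \frac{t(r(a)+r(c))}{s(t)} - \frac{t-a}{s(a)s(t-a)} - \frac{t-c}{s(c)s(t-c)} = \frac{\chi_t(a) + \chi_t(c)}{s(t)}, \]
where $\chi_t(a) = a\,r(a) - (t-a)\,r(t-a)$. The three terms of (\ref{eq:linear}) have the same sum of arguments $t$, and $\chi_t(a+b) = -\chi_t(c+d)$. So (\ref{eq:linear}) holds.

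Now suppose that $N \neq N^0$. Choose a nonzero entry $q$ of $N - N^0$ whose degree $n$ is least. Then $n \geq 3$ and
\[ q(a,b) = \sum_{i=1}^{n-1} q_i\,a^{n-i}b^i, \qquad q_i = q_{n-i}. \]
Subtract the corresponding entries of (\ref{eq:functional}) for $N$ and for $N^0$. Since $G$ is strictly lower triangular, the nonlinear terms cancel. We find that (\ref{eq:linear}) is satisfied by the polynomial
\[ G_q(a,c;b) = \sum_{i=1}^{n-1} q_i\,\frac{(a+c)^{n-i+1} - a^{n-i+1} - c^{n-i+1}}{ac}\,b^i. \]
The coefficient of $b^{n-1-i}d^i$ in that equation gives
\begin{equation} \label{eq:rec}
(n-i+1)q_i + (i+2)q_{i+1} = 2\binom{n-1}{i}q_1 \qquad (1 \leq i \leq n-2).
\end{equation}
In particular $3q_2 = (n-2)q_1$. The coefficient of $a^{n-3}bd$ gives $4(n-1)q_2 = n(3n-5)q_1$. Together these say that $(n+1)(5n-8)q_1 = 0$. So $q_1 = 0$, and then $q = 0$ by (\ref{eq:rec}), a contradiction.
\end{proof}

\section{Congruences from a Hopf algebra} \label{sec:hopf}

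We now compare Theorem~\ref{thm:rigid} with the lattice of Proposition~\ref{prop:torus}. Write
\[ \tau_{m,i} := \tau_m\tau_{m+2}\cdots\tau_{m+2i-2} \]
for the $(m+2i,m)$ entry of $\tau^i$, so that $\tau_{m,0} = 1$.

\begin{proposition} \label{prop:series}
After multiplying all the $\tau_m$ by a common rational number, the exponential of
\begin{equation} \label{eq:series}
\sum_{m \geq 2} \sum_{i \geq 0} 2\tau_{m,i}\,\frac{a^{2i+2}}{(2i+2)!}\,\frac{t^{m-2}}{(m-2)!}
\end{equation}
lies in $R[[e^a-1,e^t-1]]$.
\end{proposition}

The bar construction is a symmetric monoidal functor from augmented associative algebras to coalgebras \cite[\S5.2.3]{Lu}. By Dunn additivity it takes a flat bialgebra $H$ to an $\E_2$-coalgebra. The dual is an augmented $\E_2$-algebra with cohomology $\operatorname{Ext}^*_H(R,R)$. The bar construction commutes with symmetric monoidal functors that preserve colimits. It therefore respects gradings and change of base ring, and for a group ring it gives the chains on the classifying space with their usual diagonal.

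\begin{definition}
Let $H = R[K_a^{\pm 1},K_b^{\pm 1},K_t^{\pm 1},U,V]$ be the commutative Hopf algebra in which $K_a,K_b,K_t$ are grouplike and
\[ \Delta U = U \otimes 1 + K_a \otimes U, \qquad \Delta V = V \otimes 1 + K_b \otimes V. \]
It is bigraded by the degrees in $U$ and $V$. Let $\cA$ be the associated $\E_2$-algebra.
\end{definition}

The part of $\cA$ of bidegree $(0,0)$ is $C^*(T;R)$ for a $3$-torus $T$. We take coordinates $a,b,t$ on $\ft$ such that $K_a,K_b,K_t$ correspond to $e^a,e^b,e^t$. Since $H$ is a localized polynomial ring,
\[ H^*\cA = \Lambda(\ft \oplus Ru \oplus Rv), \]
where $u,v$ are dual to $U,V$. Let $w \in \ft$ be the vector with $a = b = 0$ and $t = 1$.

The assignments $U \mapsto K_a-1$ and $V \mapsto K_b-1$ define a map of Hopf algebras $H \to R[\pi_1T]$. It induces a map of algebras $\phi : C^*(T;R) \to \cA$ with
\[ \phi(x) = x + a(x)u + b(x)v \qquad (x \in \ft). \]
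This determines the brackets well enough for our purposes. We have $[\ft,\ft] = 0$ because $C^*(T;R)$ is commutative. By the bigrading, $[u,v] = 0$ and $[x,u] = \lambda(x)u$ for some linear form $\lambda$. The equation $[\phi(x),\phi(x')] = 0$ gives $\lambda(x)a(x') = \lambda(x')a(x)$, so $\lambda = \kappa a$ for a scalar $\kappa$. By the symmetry of $H$, also $[x,v] = \kappa\,b(x)v$. We replace each $\tau_m$ by $\kappa^2\tau_m$. Then (\ref{eq:leibniz}) gives, for $x \in \ft$ with coordinates $(a,b,t)$,
\begin{equation} \label{eq:applied}
N(a,b)\,\sigma(uv,w) + \sigma(vw,u) + \sigma(wu,v) = 0
\end{equation}
in $\Phi^2(\cA) \otimes \Q$. Here we have used that $u,v,w$ commute and that $N(a,0) = 1$.

The bialgebra $H$ has two deformations over $R[\epsilon]/\epsilon^2$. In each, the coproducts of the generators are unchanged, and the generators commute except as follows:
\begin{enumerate}
\item $UV - VU = \epsilon(K_aK_b - 1)$;
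\item $K_tUK_t^{-1} = (1+\epsilon)U$ and $K_tVK_t^{-1} = (1-\epsilon)V$.
\end{enumerate}
The coproduct respects these relations, and the ordered monomials remain a basis. For a first-order deformation, the Bockstein $\operatorname{Ext}^1 \to \operatorname{Ext}^2$ is, up to sign, dual to the commutator induced on indecomposables; this is immediate from the bar complex. So the two Bocksteins are given, each up to an overall sign, by
\begin{align*}
\beta_1x &= (a+b)(x)\,uv, & \beta_1u &= 0, & \beta_1v &= 0, \\
\beta_2x &= 0, & \beta_2u &= wu, & \beta_2v &= vw.
\end{align*}

Let $\Psi$ be the summand of $\Phi^2(\cA)$ of bidegree $(1,1)$. Define $R$-linear maps
\[ \delta_1,\delta_2 : \Phi_T \to \Psi \]
as the components in $\Psi$ of $\beta_1$ and of $\beta_2\phi$ respectively. For $\delta_1$ we regard $\Phi_T$ as the summand of $\Phi^1(\cA)$ of bidegree $(0,0)$. Put $e_k = s_k(x,\dots,x)/k!$. The component of $\phi(e_k)$ in bidegree $(1,1)$ is $ab\,\sigma(u,v)_k$. The derivation property and (\ref{eq:applied}) therefore give, rationally and up to overall signs,
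\begin{equation} \label{eq:deltas}
\delta_1e_k = (a+b)\,\sigma(uv)_k, \qquad \delta_2e_k = ab \sum_m N_{km}(a,b)\,\frac{\partial}{\partial t}\sigma(uv)_m.
\end{equation}

\begin{lemma} \label{lem:saturated}
The image of $\delta_2$ is contained in the image of $\delta_1$.
\end{lemma}
\begin{proof}
By (\ref{eq:deltas}), the rational image of $\delta_1$ is the span of the elements $s_k(uv,x_2,\dots,x_k)$ with $x_i \in \ft$, and it contains the rational image of $\delta_2$. So it is enough to show that $\Psi/\delta_1\Phi_T$ is torsion-free.

Apply Lemma~\ref{lem:connes}, with the degree in $V$ as weight. Rotate each cyclic word so that the factor containing $v$ comes first. This identifies Connes' complex in weight one with the normalized Hochschild complex of $\Lambda_0 = \Lambda(\ft \oplus Ru)$ with coefficients in the symmetric bimodule $\Lambda_0v$. The Koszul resolution of an exterior algebra gives
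\[ E^2_k = \Lambda_0v \otimes \Gamma^{k-1}(\ft \oplus Ru), \]
with $\Gamma^{k-1}$ represented by symmetric tensors. This module is torsion-free and the spectral sequence collapses rationally. So it collapses over $R$.

By Proposition~\ref{prop:torus}, $\gr_k\Phi_T = \Gamma^k\ft$. On associated graded modules, $\delta_1$ sends a symmetric tensor to $\pm uv$ tensored with its contraction against $a+b$. Contraction $\Gamma^k\ft \to \Gamma^{k-1}\ft$ is onto, because $a+b$ is part of a basis of the dual of $\ft$. Give $\delta_1\Phi_T$ the filtration induced from $\Psi$. Its $k$th graded piece then contains $uv \otimes \Gamma^{k-1}\ft$, and equals it rationally. Since $uv \otimes \Gamma^{k-1}\ft$ is a direct summand of $\gr_k\Psi$, the two are equal. So every graded piece of $\Psi/\delta_1\Phi_T$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
Write
\[ g := \log\big(1 + (e^{a+b}-1)e^t\big) = (a+b)h, \]
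and let $h_l$ be the part of $h$ of degree $l$. The symbols show that the maps $s_m(uv,-)$ identify the rational image of $\delta_1$ with $\bigoplus_m \Sym^{m-1}\ft_\Q$. We can thus define a functional $\theta$ on that image by $\theta(\sigma(uv)_m) = h_{m-1}(x)$.

By (\ref{eq:deltas}), $\theta\delta_1$ is the series $\pm g$, which takes values in $R$ on $\Phi_T$ by Proposition~\ref{prop:torus}. By Lemma~\ref{lem:saturated}, $\theta\delta_2$ also takes values in $R$. Applying Proposition~\ref{prop:torus} again, the exponential of
\[ ab \sum_{m,i} \tau_{m,i}\,n_{2i}(a,b)\,\frac{\partial h_{m-1}}{\partial t} \]
lies in $\mathcal{O}_T$. Now set $b = -a$. Then $h$ becomes $e^t$, and
\[ a^2\sum_i n_{2i}(a,-a) = a^2j(a)^2 = 2\cosh a - 2. \]
So the series becomes the negative of (\ref{eq:series}).
\end{proof}

\begin{corollary} \label{cor:kummer}
Let $p$ be an odd prime that is not invertible in $R$. Then:
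\begin{enumerate}
\item $\tau_m$ is a unit in $\Z_{(p)}$ for every $m \geq 2$;
\item $\tau_{2,i} \equiv 1 \pmod{p}$ if $i$ is a multiple of $p-1$;
\item $\tau_{2,i} \equiv 1-p \pmod{p^2}$ if $i$ is a positive multiple of $p(p-1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the easy half of Dwork's lemma \cite{Dw}. Let $f(a,t)$ be the exponential of (\ref{eq:series}). In the ring $\mathcal{O} = \Z_{(p)}[[e^a-1,e^t-1]]$ we have $f(a,t)^p \equiv f(pa,pt)$ modulo $p$. Hence
\[ \log f(a,t) - \frac{1}{p}\log f(pa,pt) = \frac{1}{p}\log\frac{f(a,t)^p}{f(pa,pt)} \in \mathcal{O}. \]
Up to any prescribed degree, an element of $\mathcal{O}$ agrees with a finite sum $\sum \mu_{rs}e^{ra+st}$, where $r,s \geq 0$ are integers and $\mu_{rs} \in \Z_{(p)}$. Comparing coefficients up to that degree gives
\[ 2(1-p^{m+2i-1})\,\tau_{m,i} = \sum_{r,s} \mu_{rs}\,r^{2i+2}s^{m-2}. \]
So $\tau_m = \tau_{m,1}$ lies in $\Z_{(p)}$ for $m \geq 2$.

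If $p-1$ divides $i$, then $r^{2i+2} \equiv r^2$ modulo $p$. Comparison with the case $i = 0$ gives $\tau_{m,i} \equiv 1$ modulo $p$. This proves (2), and also (1), because $\tau_m$ divides $\tau_{m,p-1}$.

If $p(p-1)$ divides $i$, then $r^{2i+2} \equiv r^2$ modulo $p^2$ for every integer $r$. Taking $m = 2$ gives $(1-p^{2i+1})\tau_{2,i} \equiv 1-p$ modulo $p^2$, which proves (3).
\end{proof}

\section{The dimension of the algebraic K-theory functor} \label{sec:proof}

\subsection*{Inverting finitely many primes}
The last step is a special case of Chevalley's theorem on congruence subgroups of unit groups \cite{Ch}. We include the short argument.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:local}(1)]
Let $R = \Z[1/M]$. Localizing the $\K\E_3$-module of \cite[\S4]{AC} shows that $\tilde{A}_R$ has dimension at most $3$. Suppose that it has dimension at most $2$. By Corollary~\ref{cor:kummer}(1), all the numbers $\tau_{2,i}$ lie in the finitely generated group $D = \Z[1/2M]^\times$.

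Fix a prime $p$ that does not divide $2M$, and choose representatives $z$ for the finitely many nontrivial classes in $D/D^p$. No such $z$ is a $p$th power in $\Q$, so $X^p - z$ is irreducible. By the Chebotarev density theorem there is a prime $\ell_z$, not dividing $2M$, modulo which $z$ is not a $p$th power.

Let $i > 0$ be divisible by $p(p-1)$ and by every $\ell_z - 1$. By Corollary~\ref{cor:kummer}(2), $\tau_{2,i} \equiv 1$ modulo each $\ell_z$. So $\tau_{2,i}$ is not in the class of any $z$, and hence $\tau_{2,i} = y^p$ for some $y \in D$. Then $y \equiv y^p \equiv 1$ modulo $p$, and so $\tau_{2,i} \equiv 1$ modulo $p^2$. This contradicts Corollary~\ref{cor:kummer}(3).
\end{proof}

\subsection*{Localizing at finitely many primes}
Let $\bar{A}$ and $\bar{B}$ be the fibres of $\tilde{A} \to P_1\tilde{A}$ and $B \to P_1B$. Waldhausen's splitting \cite{Wa79} gives $\tilde{A}(X) \simeq \Sigma^\infty X \vee \bar{A}(X)$, and $\bar{A}$ is the reduced smooth Whitehead spectrum. Rotations of the circle are framed embeddings, so $B$ has dimension at most $1$ by \cite[\S3]{AC}. Passing to the submodule in arities at least $2$, the same is true of $\bar{B}$.

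\begin{proposition} \label{prop:local}
Suppose that $R^\times \to (R/MR)^\times$ is onto for every $M \geq 1$. Then there is a natural transformation $\bar{A}_R \to \lim_n P_n\bar{B}_R$ that induces an equivalence of Taylor towers.
\end{proposition}
\begin{proof}
Let $p$ range over the primes that are not invertible in $R$. For a Moore spectrum $Z$, put $\mathcal{M}(Z) = \lim_n \Nat(\bar{A},P_n\bar{B} \wedge Z)$. The values of $P_n\bar{B}$ are bounded below and of finite type. So the arithmetic square expresses the value of $\mathcal{M}$ on the Moore spectrum of $R$ as the pullback of
\[ \mathcal{M}(H\Q) \longrightarrow \mathcal{M}\big(H(\Q \otimes \textstyle\prod_p \Z_p)\big) \longleftarrow \prod_p \mathcal{M}(S^\wedge_p). \]

Rational polynomial functors are equivalent to bounded Lie-modules in chain complexes (see \cite{AC16,Ar25}). By Lemma~\ref{lem:der}, the modules here are concentrated in degree zero. So $\pi_0$ of each of the two rational terms is the group of endomorphisms of $\Cyc_{\geq 2}$ with the given coefficients. This is the group of all sequences of eigenvalues $(u_k)_{k \geq 2}$. Indeed, the submodules generated by the $\nu_k$ are distinct eigenspaces of $\Delta_2$, so their sum is direct. It is therefore enough to find units $u_k \in R^\times$ that are, for every $p$, the eigenvalues of an element of $\pi_0\mathcal{M}(S^\wedge_p)$. The resulting map over $R$ is then an isomorphism on the homology of every derivative.

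For each $p$, choose a primitive root $r > 1$ modulo $p$ and put
\[ \omega_{p,n} := \prod_{2 \leq i < n} (\psi^r - r^i) \qquad (n \geq 2). \]
The $k$th eigenvalue $\omega_{p,n}(k)$ of this endomorphism is zero for $2 \leq k < n$. For $k = n$ it is nonzero, and it is a $p$-adic unit if $p \geq n$. By induction on $n$, we choose $u_n \in R^\times$ and $\lambda_{p,n} \in \Z_p$, with $\lambda_{p,n} \in p^n\Z_p$ when $p < n$, such that
\begin{equation} \label{eq:interpolate}
(1-p^{n-1}) \sum_{i=2}^{n} \lambda_{p,i}\,\omega_{p,i}(n) = u_n \qquad \text{for all } p.
\end{equation}
For $p \geq n$ we can solve for $\lambda_{p,n}$ whatever $u_n$ is. For $p < n$, the sum $\sum_{i<n} \lambda_{p,i}\omega_{p,i}(k)$ is a polynomial in $r^k$. Its value at $k = n$ is thus congruent modulo $p$ to its value at $k = n-p+1$, which is a unit by induction. By the hypothesis on $R$, we can choose $u_n$ as close as we wish to $1-p^{n-1}$ times the value at $k=n$, simultaneously for the finitely many $p < n$. Then (\ref{eq:interpolate}) has a solution $\lambda_{p,n} \in p^n\Z_p$.

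The spectrum $\mathcal{M}(S^\wedge_p)$ is $p$-complete and $\lambda_{p,n} \to 0$. So we can form $\sum_n \lambda_{p,n}\,\omega_{p,n}\alpha_p$ in its $\pi_0$. By Lemma~\ref{lem:der} and (\ref{eq:interpolate}), this element has eigenvalues $u_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2)]
Since $\der_n\bar{B}$ is $(1-n)$-connective, the map $\bar{B}_R \to \lim_n P_n\bar{B}_R$ is an equivalence on derivatives. By Proposition~\ref{prop:local}, the coalgebras $\der_*\bar{A}_R$ and $\der_*\bar{B}_R$ are therefore equivalent. So $\bar{A}_R$, and hence $\tilde{A}_R$, has dimension at most $1$. The dimension is not $0$, because the bracket acts nontrivially on $\Cyc \otimes \Q$.
\end{proof}

\begin{corollary} \label{cor:Wh}
The reduced smooth Whitehead spectrum $\bar{A}$ has dimension $3$. Its Taylor tower is equivalent to that of $\bar{B}$ after localizing at any finite set of primes, but not after inverting any finite set of primes.
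\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Waldhausen's splitting, and the second from Proposition~\ref{prop:local}. An equivalence of towers over $R = \Z[1/M]$ would give $\tilde{A}_R$ a tower of comodules as in Proposition~\ref{prop:AC}. Such a tower is all that was used to reach a contradiction in the proof of Theorem~\ref{thm:local}(1).
\end{proof}

\begin{remark}
The guess in \cite{AC} rested on the splitting of the Taylor tower of $A(\Sigma X)$, together with the conjecture that precomposition with suspension lowers a positive dimension by at least one. Theorem~\ref{thm:main} is consistent with that conjecture. It shows that a single suspension can lower the dimension from $3$ to $0$. We have not determined the dimension of $\tilde{A}_R$ for every $R \subseteq \Q$; in particular, we leave open whether the value $2$ ever occurs.
\end{remark}

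\end{document}
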